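\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On eigenvector localization in scale-free inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical studies of scale-free networks have long suggested that the eigenvectors belonging to large adjacency eigenvalues sit on individual hubs. However, rigorous results of this kind require degrees of finite variance. In this paper, we decide the question for Chung-Lu random graphs with degree exponent $\tau\in(2,3)$, $\tau\neq5/2$. When $\tau>5/2$, almost every one of the upper $k(n)$ eigenvectors is asymptotically the eigenvector of the star around a single hub. When $\tau<5/2$, almost every one of them is spread over polynomially many nodes. Here $k(n)$ may be as large as $n^{1-\varepsilon}$. The proof of localization compares the spacings of the upper eigenvalues with the interactions between hubs. Since many hubs share a degree, the spacings are obtained from the leaves attached to neighboring hubs, through a bound on exponential sums. As a consequence, the average inverse participation ratio of the upper eigenvectors jumps from $0$ to $1/4$ at $\tau=5/2$.
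\end{abstract}

\section{Introduction}

Soon after power-law degree distributions were observed in real networks, the large eigenvalues of their adjacency matrices were found to follow a power law as well \cite{faloutsos}. The usual explanation is that a node of large degree $D$, called a hub, forms a star with its neighbors, and that this star has the eigenvalue $\sqrt D$ \cite{clv,mihail}. The explanation suggests that each large eigenvalue has an eigenvector localized around one hub, and early simulations pointed the same way \cite{farkas,goh}. Whether this is so matters, for instance, in the spectral theory of epidemics on networks \cite{goltsev}.

Much more is known about the eigenvalues than about the eigenvectors. Let $\tau$ denote the exponent of the degree distribution. Chung, Lu and Vu \cite{clv} showed that the largest eigenvalue is that of the largest star when $\tau>5/2$, and is of larger order when $\tau<5/2$. Pastor-Satorras and Castellano \cite{pastor} gave numerical evidence that the principal eigenvector changes its character at the same exponent. These findings concern one eigenvector, and the change is caused by the mean of the adjacency matrix, which has essentially rank one. They do not tell us what happens to the many eigenvectors that make up the power-law tail of the spectrum.

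Rigorous results on those eigenvectors are recent. For Erd\H{o}s-R\'enyi graphs, localization around single nodes was proved near the spectral edge in \cite{adk,hiesmayr}. The closest work to ours is that of Buc-d'Alch\'e and Knowles \cite{buc}, who treat inhomogeneous graphs whose degrees have bounded mean and variance. They prove that eigenvectors near the edge are \emph{semilocalized}, meaning that they concentrate around the set of hubs of about the right degree, and that the extreme ones are localized around a single hub. Transitions between localization and delocalization have been established for L\'evy matrices \cite{abl} and for the Anderson model on random regular graphs \cite{liu}. Those models have continuous disorder, and localization is measured there by averages over spectral windows of fixed width. We know of no result that decides whether the upper eigenvectors of a Chung-Lu graph are localized when $2<\tau<3$, the range most often reported for real networks.

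In this paper, we answer this question for every $\tau\in(2,3)$ other than $5/2$. Almost all upper eigenvectors are localized around single hubs if $\tau>5/2$, and almost none are if $\tau<5/2$. Our starting point is an idea of Cirkovic, Wang and Cline \cite{cwc}, introduced for tail index estimation. They match the upper degrees of a random graph to its upper weights, one by one, by showing that the spacings of the weights exceed the fluctuations of the degrees. We match upper eigenvectors to hubs by showing that the spacings of the eigenvalues exceed the interactions between hubs, and we call this the \emph{alignment of upper eigenvectors}. The main difficulty is that, far from the top ranks, neither weights nor degrees supply any spacing. We find it instead in the numbers of leaves attached to a few neighbors of each hub.

Several other ideas are borrowed. The count of resonances in Section \ref{sec:model} follows \cite{aat}. The use of anticoncentration to separate the eigenvalues of a random graph appears in \cite{adk}. Our eigenvalue counting bounds follow the pattern of \cite{cgk,minami}, and the iteration over minors is a form of the method of Aizenman and Molchanov \cite{am}. The proof of delocalization adapts an argument for Wigner matrices \cite{esy,taovu}.

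Section \ref{sec:model} introduces the model and explains the threshold. Section \ref{sec:align} states the alignment of upper eigenvectors and outlines its proof. Section \ref{sec:app} gives the converse and the resulting transition. Section \ref{sec:conc} lists what remains open, and all proofs are in Section \ref{sec:proofs}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $e_x$ for the coordinate vectors, and $\|\cdot\|$ for the Euclidean and operator norms. The symbols $O(\cdot)$ and $\asymp$ hide constants. The relation $X\lesssim Y$ means that $X\le(\log n)^CY$ for some constant $C$ and all large $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every fixed $D$, it fails with probability at most $n^{-D}$ for large $n$. Polynomially many such events may be intersected.

\section{Scale-free inhomogeneous random network model}\label{sec:model}

\subsection{Ordered Chung-Lu network}

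We use the power-law model of \cite{clv} with largest weight of order $\sqrt n$. Fix the tail index $\alpha=\tau-1\in(1,2)$ and $c_0>0$, and set
\[
w_v=c_0\Big(\frac{n}{v+i_0}\Big)^{1/\alpha}\quad(v\in[n]),\qquad i_0=\lceil c_1n^{1-\alpha/2}\rceil,\qquad L=\sum_{v=1}^nw_v .
\]
Then $L\asymp n$, and we take the constant $c_1$ so large that $w_1^2\le L/2$. Distinct nodes $v,v'$ are joined independently with probability $p_{vv'}=w_vw_{v'}/L$. Let $A$ be the adjacency matrix and $D_v$ the degree of $v$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$, and let $\psi_1,\dots,\psi_n$ be any corresponding real orthonormal eigenvectors. The \emph{star vector} of a node $x$ with $D_x>0$ is the unit vector
\[
s_x=\frac1{\sqrt2}\Big(e_x+\frac{Ae_x}{\sqrt{D_x}}\Big).
\]

\subsection{Scale-free property and upper eigenvalues}

For $c_0\le u\le u'\le w_1$, the number of weights in $[u,u']$ differs from $c_0^\alpha n(u^{-\alpha}-u'^{-\alpha})$ by at most one. Moreover,
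\begin{equation}\label{eq:sums}
\sum_{w_v>u}w_v=O(nu^{1-\alpha}),\qquad\sum_{w_v\le u}w_v^2=O(nu^{2-\alpha}).
\end{equation}
We fix $\varepsilon>0$ and consider integer ranks with
\begin{equation}\label{eq:k}
n^{1-\alpha/2+\varepsilon}\le k(n)\le n^{1-\varepsilon}.
\end{equation}
The lower bound keeps $k(n)$ above $i_0$, where the power law begins. We need only the following rough location of the eigenvalues, which is proved in Section \ref{sec:basic}.

\begin{lemma}\label{lem:eig}
Under \eqref{eq:k}, there is $c>0$ such that w.o.p.
\[
c\,(n/k(n))^{1/(2\alpha)}\le\lambda_{k(n)}\lesssim(n/k(n))^{1/(2\alpha)}.
\]
\end{lemma}

Three quantities describe the spectrum near a large number $E$:
\begin{equation}\label{eq:apr}
r=nE^{-2\alpha-1},\qquad p=E^4/n,\qquad a=\frac1{rp}=E^{2\alpha-3}.
\end{equation}
About $r$ stars have their eigenvalue within distance one of $E$. Two of their centers are adjacent with probability about $p$, and such an edge couples the two star vectors with strength of order one. Thus a hub has about $1/a$ neighbors with which it is in resonance. This number tends to zero precisely when $\alpha>3/2$.

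\section{Alignment of upper eigenvectors}\label{sec:align}

The count above takes only direct edges into account. Two distant hubs interact very weakly, but their star vectors will still mix if their eigenvalues are close enough. Our main result shows that this rarely happens.

\begin{theorem}\label{thm:align}
Suppose that $3/2<\alpha<2$ and that $k(n)$ satisfies \eqref{eq:k}. There is $c>0$ such that the following holds with probability tending to one. For all but at most $n^{-c}k(n)$ of the indices $j\in[k(n)]$, there is a node $x(j)$ with
\[
\min_\pm\|\psi_j\pm s_{x(j)}\|\le n^{-c},\qquad\big|\lambda_j/\sqrt{w_{x(j)}}-1\big|\le n^{-c}.
\]
The nodes $x(j)$ are distinct.
\end{theorem}

Theorem \ref{thm:align} is proved in Section \ref{sec:main}. As in \cite{cwc}, the argument has a concentration step, a spacing step, and a step that excludes competitors. Let $\theta=n^\delta$ for a small constant $\delta$. Let $E_j$ be an integer nearest to $\lambda_j$, and let $\cR_j=\{x:|E_j-w_x/E_j|\le\theta\}$. The three steps concern the events
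\begin{align*}
C_j(n)&=\Big\{\Big|\sum_{x\in\cR_j}\psi_j(x)^2-\tfrac12\Big|\le\theta^{-1/2}\Big\},\\
S_j(n)&=\Big\{\min_{i\ne j}|\lambda_i-\lambda_j|>\theta E_j^4/n\Big\},\\
M_j(n)&=\Big\{\sum_{x\ne x'\in\cR_j}|\psi_j(x)\psi_j(x')|\le\theta^{-1}\Big\}.
\end{align*}
The event $C_j(n)$ expresses semilocalization and is treated in Section \ref{sec:structure}. Together with $M_j(n)$, it forces one coordinate of $\psi_j$ to carry half of the mass. The event $S_j(n)$, treated in Section \ref{sec:spacing}, allows us to deduce $M_j(n)$ from bounds on the resolvent.

Both of the last two steps require the eigenvalue of a hub to behave as if it had a density. The leaves of the hub itself move it only along a lattice. The leaves of a neighboring hub move it by less, but nonlinearly. In Sections \ref{sec:weyl} and \ref{sec:average} we show that a bounded number of these nonlinear contributions removes the lattice structure at every scale that we need.

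\section{Application to the localization transition}\label{sec:app}

\subsection{Delocalization below the threshold}

When $\alpha<3/2$, each hub has many resonant neighbors, and alignment fails.

\begin{theorem}\label{thm:deloc}
Suppose that $1<\alpha<3/2$ and that $k(n)$ satisfies \eqref{eq:k}. For every $\delta>0$, with probability tending to one, all but $o(k(n))$ of the indices $j\in[k(n)]$ satisfy
\[
\|\psi_j\|_\infty^2\le n^\delta\lambda_j^{\alpha-3/2}.
\]
\end{theorem}

By Lemma \ref{lem:eig}, the right side is at most a negative power of $n$ when $\delta$ is small. A constant share of the mass of such an eigenvector therefore requires polynomially many nodes.

\subsection{Inverse participation ratio}

Numerical work usually measures localization by the inverse participation ratio $\sum_v\psi(v)^4$. The two theorems determine its limit.

\begin{theorem}\label{thm:ipr}
Under \eqref{eq:k}, as $n\to\infty$,
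\[
\frac1{k(n)}\sum_{j=1}^{k(n)}\sum_{v=1}^n\psi_j(v)^4\longrightarrow
\begin{cases}0,&2<\tau<5/2,\\ 1/4,&5/2<\tau<3,\end{cases}
\qquad\text{in probability.}
\]
\end{theorem}

Theorems \ref{thm:deloc} and \ref{thm:ipr} are proved in Section \ref{sec:deloc}.

\section{Conclusion}\label{sec:conc}

We have shown that the exponent $5/2$, known to govern the principal eigenvalue, also governs the eigenvectors in the power-law tail of the spectrum. Above it, the picture of one eigenvector per hub is correct for individual eigenvectors. Below it, the picture fails for almost all of them.

Our results concern almost all upper eigenvectors rather than every one, and they do not cover $\tau=5/2$ or ranks $n^{1-o(1)}$. The proof of Theorem \ref{thm:align} uses that a hub has many neighbors of comparable weight, so it does not apply to $\tau\ge3$. We also do not expect the exponent in Theorem \ref{thm:deloc} to be optimal.

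\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:eig}}\label{sec:basic}

We use the matrix Bernstein inequality \cite{tropp} in the following form. Let $\Xi$ be a symmetric matrix of order at most $n$ with zero diagonal. Suppose that its entries above the diagonal are independent, centered and bounded by $1$, and that the variances in each row sum to at most $V$. Then $\Pb(\|\Xi\|>t)\le2n\exp(-t^2/(2V+t))$. Let $V_0=\{v:v>n/2\}$, a set on which $w_v\asymp1$.

\begin{lemma}\label{lem:basic}
Let $s=s(n)\ge1$. The following hold w.o.p.
\begin{enumerate}
\item[(a)] $|D_v-w_v|\lesssim\sqrt{w_v}$ for all $v$.
\item[(b)] $|\psi^TA\psi-(w^T\psi)^2/L|\le\log^2(n)\sum_v(s+w_v/s)\psi(v)^2$ for all $\psi\in\mathbb R^n$.
\item[(c)] At least $cn$ nodes of $V_0$ are isolated, for a constant $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Bernstein's inequality. For (b), put $m_v=s+w_v/s$. The matrix with off-diagonal entries $(A_{vv'}-p_{vv'})/\sqrt{m_vm_{v'}}$ has row variances at most $w_v/(m_vs)\le1$, so its norm is at most $\frac12\log^2n$ w.o.p. The diagonal entries of $ww^T/L$ are at most $1/2$, and (b) follows.

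In (c), the count has mean of order $n$. Changing one edge changes it by at most $2$, and the edge probabilities sum to $O(n)$. Its edge exposure martingale therefore has bounded increments and total conditional variance $O(n)$. Freedman's inequality \cite{freedman} bounds the deviation by $n^{2/3}$ w.o.p.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eig}]
Write $k=k(n)$ and $W=(n/k)^{1/\alpha}$. The vectors orthogonal to $w$ and vanishing on $[k-2]$ form a space of codimension at most $k-1$. Apply Lemma \ref{lem:basic}(b) on this space with $s=\sqrt W$ to get the upper bound.

For the lower bound, consider the nodes $k<x\le2k$, whose weights are of order $W$. The set of nodes of $V_0$ that are isolated after deleting $x$ is independent of the edges at $x$. By Lemma \ref{lem:basic}(c) and Chernoff's inequality, $x$ has $m_x\ge cW$ leaves w.o.p. Let $f_x$ equal $1/\sqrt2$ at $x$, $1/\sqrt{2m_x}$ on these leaves, and $0$ elsewhere. These $k$ vectors are orthonormal, with $f_x^TAf_x=\sqrt{m_x}$ and $f_x^TAf_{x'}=A_{xx'}/2$. On the chosen nodes, $A$ differs from the positive semidefinite matrix $ww^T/L$ by a matrix of norm $\lesssim W^{1-\alpha/2}$, by the matrix Bernstein inequality. This is $o(\sqrt W)$, and the min-max principle completes the proof.
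\end{proof}

Apply Lemma \ref{lem:eig} also at the rank $\lceil n^{-\varepsilon/2}k(n)\rceil$. We find that, w.o.p., all but $n^{-\varepsilon/2}k(n)$ of the upper $k(n)$ eigenvalues lie in windows $[E-\frac12,E+\frac12]$, where $E$ is an integer with
\begin{equation}\label{eq:E}
n^{\varepsilon/8}\le E\le n^{1/4-\varepsilon/8},\qquad E\ge\tfrac c2(n/k(n))^{1/(2\alpha)}.
\end{equation}
The values of $r$ for these windows satisfy
\begin{equation}\label{eq:sumr}
\sum_Er=O(k(n)).
\end{equation}
From now on we fix one such $E$. All estimates are uniform in $E$.

We also record some standard resolvent identities. For $S\subset[n]$, let $A^S$ be $A$ with the nodes of $S$ deleted, and let $G^S(z)=(z-A^S)^{-1}$, extended by zero to $[n]$. Write $G=G^\emptyset$. Let $z=t+\ii\eta$ with $\eta>0$, so that $|\im G^S_{vv}|=\eta\|G^Se_v\|^2$. For $x\notin S$, put
\begin{equation}\label{eq:gu}
G'=G^{S\cup\{x\}},\qquad g=G^S_{xx},\qquad u=G'Ae_x .
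\end{equation}
Schur's formula gives
\begin{equation}\label{eq:schur}
1/g=z-(Ae_x)^Tu,\qquad G^Se_x=g(e_x+u),\qquad\im(1/g)=\eta(1+\|u\|^2).
\end{equation}
It also gives $G^S-G'=g^{-1}(G^Se_x)(G^Se_x)^T$, and hence
\begin{equation}\label{eq:trace}
\sum_v|G^S_{vv}-G'_{vv}|\le1/\eta .
\end{equation}

\subsection{Concentration on resonant hubs}\label{sec:structure}

Until the end of Section \ref{sec:main}, assume $3/2<\alpha<2$. Choose $\delta=\delta(\alpha,\varepsilon)>0$ so small that $\theta=n^\delta$ satisfies
\[
\theta^{20}\le\min(a,\,E/a,\,1/p)
\]
throughout \eqref{eq:E}. Put $b=\theta^2a$, $\sigma_x=E-w_x/E$ and $\omega_x=\max(1,w_x/E^2)$. We divide the nodes into \emph{light} nodes $\cL=\{v:w_v\le E^2/\theta\}$ and \emph{hubs} $\cH=[n]\setminus\cL$. Among the hubs, let
\[
\cR=\{x:|\sigma_x|\le\theta\},\qquad\cO=\cH\setminus\cR,\qquad\cY=\{y:b\le\sigma_y\le2b\}\subset\cO .
\]
The hubs in $\cR$ are the resonant ones, and those in $\cY$ will supply the leaves over which we average. We have $|\cR|\le1+O(\theta r)$ and $|\cY|\asymp rb=\theta^2/p$. For a function $f$ on $\cH$, let $\langle f\rangle=\sum_xw_xf(x)/L$. By \eqref{eq:sums},
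\begin{equation}\label{eq:nu}
\nu:=\sum_{v\in\cL}w_v^2/L=O(E/a),\qquad\langle1\rangle=O\big(\theta/(aE)\big).
\end{equation}

All paths below are self-avoiding. Give a path or cycle with $\ell$ light nodes the value $(2/E)^\ell$. For distinct hubs $x,x'$, let $J_{xx'}$ be the total value of the paths from $x$ to $x'$ whose interior nodes are light, and set $J_{xx}=0$. Let $J^\circ_x$ be the total value of the oriented cycles through $x$ whose other nodes are light. Let $J^{\cL}_x$ be the sum, over nontrivial paths from $x$ whose other nodes are light, of the value times the weight of the last node.

\begin{lemma}\label{lem:paths}
Let $f\ge0$ be a deterministic function on $\cH$. Then w.o.p.\ $\|A_{\cL\cL}\|\le\theta^{-1/3}E$, and for all hubs $x\ne x'$,
\[
(Jf)(x)\lesssim\omega_xE^2\langle f\rangle+\|f\|_\infty,\quad J_{xx'}-A_{xx'}\lesssim1/a,\quad J_x^\circ\lesssim1,\quad J^{\cL}_x\lesssim\omega_xE^2 .
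\]
\end{lemma}

\begin{proof}
The norm bound follows from Lemma \ref{lem:basic}(b) with $s=E/\sqrt\theta$, and from \eqref{eq:nu}. Bounding paths by walks, we see that for a large constant $\ell_0$, the paths with given ends and more than $\ell_0$ light nodes have total value at most $n^{-5}$. The same holds for cycles. It remains to treat each length $\ell\le\ell_0$.

The corresponding sum is a multilinear polynomial $P$ of bounded degree in the edge indicators, with nonnegative coefficients. By the Kim-Vu inequality \cite{kimvu}, such a polynomial satisfies $P\lesssim\max_B\Ex[\partial_BP]$ w.o.p., where $B$ ranges over all sets of edges, including the empty set.

To bound $\Ex[\partial_BP]$, choose the positions and orientations of the edges of $B$ in the path, which can be done in $O(1)$ ways. Call $x$, any other prescribed end, and the endpoints of $B$ fixed, and call the other nodes free. Summing over a segment of $j$ free light nodes between fixed nodes $v,v'$ gives at most $(w_vw_{v'}/L)\nu^j\le\nu^j$. Hence each fixed light node contributes $2/E$, and each free light node contributes $2\nu/E=O(1/a)$. This proves the second and third bounds.

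For the first bound, a fixed last node contributes at most $\|f\|_\infty$. If the last node is free, the final segment contributes at most $w_v\nu^j\langle f\rangle$. Here $v$ is $x$ or a light node, so $w_v\le\omega_xE^2$. For the fourth bound, these two contributions become $E^2$ and $w_v\nu^j$.
\end{proof}

For $x\in\cR$, define $\varphi_x=\varphi_x(z)=e_x+G^{\cR}(z)Ae_x$. Block inversion shows that, for $S\subset\cR$,
\begin{equation}\label{eq:block}
G^S=G^{\cR}+\sum_{x,x'\in\cR\setminus S}\varphi_x\,G^S_{xx'}\,\varphi_{x'}^T .
\end{equation}

\begin{lemma}\label{lem:structure}
The following hold w.o.p. For all $z$ with $|z-E|\le\theta/10$, the resolvent $G^{\cR}(z)$ exists, and for all $x\in\cR$ and $y,y'\in\cY$,
\begin{gather}
\sum_vw_v|\varphi_x(v)|\lesssim E^2,\qquad\sum_{v\in\cY}|\varphi_x(v)|\lesssim1/a,\label{eq:l1}\\
|\sigma_y\varphi_x(y)-A_{xy}|+|\sigma_yG^{\cR}_{yy'}-1_{\{y=y'\}}|\lesssim1/\theta.\label{eq:entry}
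\end{gather}
Moreover, for all $S\subset\cR$, every unit eigenvector $\psi$ of $A^S$ with eigenvalue in $[E-2,E+2]$ satisfies
\begin{equation}\label{eq:mass}
\Big|\sum_{x\in\cR\setminus S}\psi(x)^2-\frac12\Big|\lesssim1/\theta .
\end{equation}
\end{lemma}

\begin{proof}
We first eliminate the light nodes. Let
\[
K=A_{\cH\cH}+A_{\cH\cL}(z-A_{\cL\cL})^{-1}A_{\cL\cH}.
\]
Every principal submatrix of $A_{\cL\cL}$ has a resolvent of norm at most $2/E$. Iterating the second identity of \eqref{eq:schur}, we find that $|G^{\cH}_{vv'}|$ is at most the total value of the paths from $v$ to $v'$ within $\cL$. Hence $|K_{xx'}-A_{xx'}|\le J_{xx'}-A_{xx'}$ for $x\ne x'$.

On the diagonal, $K_{xx}$ differs by at most $J_x^\circ$ from the sum of $G^{\cH}_{vv}$ over the light neighbors $v$ of $x$. Also $G^{\cH}_{vv}=1/z+O(D_v/E^3)$ and $D_v\lesssim w_v$. By Bernstein's inequality, these neighbors have total weight $\lesssim w_x\nu+E^2$, and their number differs from $w_x$ by $\lesssim w_x\langle1\rangle+\sqrt{w_x}$. With \eqref{eq:nu}, this gives
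\begin{equation}\label{eq:Kdiag}
|K_{xx}-w_x/z|\lesssim\omega_x .
\end{equation}

Next we eliminate $\cO$. Let $F(x)=\omega_x/|\sigma_x|$ on $\cO$ and $F=0$ on $\cR$. Then $F=O(1/\theta)$ everywhere, and $F(x)=O(1/E)$ unless $E^2/2\le w_x\le2E^2$. Since $z-w_x/z-\sigma_x=(z-E)(1+w_x/(zE))$, it follows from \eqref{eq:Kdiag} that $|z-K_{xx}|\ge|\sigma_x|/2$ on $\cO$. Among the weights in $[E^2/2,2E^2]$, there are $O(rs+1)$ with $s\le|\sigma_x|\le2s$. Summing over dyadic $s\ge\theta$ gives
\[
E^2\langle F\rangle\lesssim E\langle1\rangle+p(r+1/\theta)\lesssim1/\theta .
\]
Lemma \ref{lem:paths} now yields the pointwise bounds
\begin{equation}\label{eq:J}
JF\lesssim\omega/\theta,\qquad J1_{\cY}\lesssim\theta^2\omega,\qquad J1_{\cR}\lesssim\omega .
\end{equation}
Suppose that $(z-K_{\cO\cO})f=h$. Then $|f|\le2(|h|+J|f|)/|\sigma|$, so
\[
\|f/F\|_\infty\le2\|h/\omega\|_\infty+o(1)\|f/F\|_\infty .
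\]
Thus $\Gamma=(z-K_{\cO\cO})^{-1}$ exists. So does $G^{\cR}$, whose restriction to $\cO$ is $\Gamma$. Furthermore,
\begin{equation}\label{eq:Gamma}
|h|\le\omega\quad\text{implies}\quad|\Gamma h|\le3F\ \text{ and }\ J|\Gamma h|\lesssim\omega/\theta .
\end{equation}

On $\cO$ we have $\varphi_x=\Gamma K_{\cO x}$. Apply \eqref{eq:Gamma} with $h=K_{\cO x}/2$ and with $h=e_{y'}$, and read the equation $(z-K_{\cO\cO})\Gamma h=h$ at $y$. Since $z-K_{yy}=\sigma_y(1+O(1/\theta))$, we obtain \eqref{eq:entry}.

As $\Gamma$ is symmetric, \eqref{eq:Gamma} also gives
\[
\sum_{v\in\cO}\omega_v|\varphi_x(v)|=\sup_{|h|\le\omega}|K_{x\cO}\Gamma h|\lesssim1/\theta .
\]
Hence $\sum_{v\in\cH}\omega_v|\varphi_x(v)|=O(1)$. The equation $(z-A)\varphi_x=0$, which holds outside $\cR$, gives
\[
\sum_{v\in\cL}w_v|\varphi_x(v)|\le\sum_{v\in\cH}J^{\cL}_v|\varphi_x(v)|,\qquad
\sum_{v\in\cY}|\varphi_x(v)|\le\frac2b\sum_{v\in\cH}(J1_{\cY})(v)|\varphi_x(v)| .
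\]
These imply \eqref{eq:l1}.

Finally, consider the Schur complement $B(z)=z-K_{\cR\cR}-K_{\cR\cO}\Gamma K_{\cO\cR}$ of $z-A$ on $\cR$. By \eqref{eq:Kdiag}--\eqref{eq:Gamma}, the symmetric matrix $B(z)-\diag(z-w_x/z)$ has absolute row sums $\lesssim1$, and hence norm $\lesssim1$. It is analytic in the disc. Cauchy's estimate gives $\|B'(t)-2I\|\lesssim1/\theta$ for real $t$ with $|t-E|\le2$. Differentiating $B(z)=z-(A+AG^{\cR}A)_{\cR\cR}$ shows that $B'(t)$ is the Gram matrix of the vectors $\varphi_x(t)$. An eigenvector of $A^S$ with eigenvalue $t$ equals $\sum_{x\in\cR\setminus S}\psi(x)\varphi_x(t)$, and \eqref{eq:mass} follows.
\end{proof}

\subsection{An exponential sum bound}\label{sec:weyl}

The next lemma is a version of van der Corput's method \cite{graham} in many variables. Its useful feature is that mixed derivatives need only be small relative to pure ones, however large the frequency is.

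\begin{lemma}\label{lem:weyl}
There is an integer $d=d(\delta)$ with the following property. Let $\chi$ be a fixed smooth real function supported in $[-2,2]^d$. Let $\Phi=\Phi_n$ be a smooth real function on $[-\frac14,\frac14]^d$. Suppose that, for every $q\ge1$, we have $\partial_i^q\Phi\asymp1$ for all $i$, and that all mixed derivatives of order $q$ are $O(\theta^{-1/2})$. Let $M$ be an integer with $\theta^2\le M=o(X)$ and $X\le M^2/\theta^2$. Then, for large $n$,
\[
\Big|M^{-d}\sum_{m\in\mathbb Z^d}\chi(m/M)e^{\ii T\Phi(m/X)}\Big|\le\frac1n\qquad\text{whenever }\theta X/M\le|T|\le n .
\]
\end{lemma}

\begin{proof}
Let $q\ge1$ be the least integer with $\rho:=|T|X^{-q}\le1/\theta$. Then $q\le2+1/\delta$. If $q=1$, put $H=1$. If $q\ge2$, then $\rho>1/(\theta X)$, and we put
\[
H=\min\big(M,\lfloor(\rho\sqrt\theta)^{-1/(q-1)}\rfloor\big)\ge\theta^{1/(8q)}.
\]
In both cases $\kappa=\rho H^{q-1}$ satisfies $c\theta/M\le\kappa\le\theta^{-1/2}$.

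Let $\Sigma$ be the normalized sum in the statement. Averaging over shifts in $[H]^d$ and applying the Cauchy-Schwarz inequality, $q-1$ times in all, gives
\[
|\Sigma|^{2^{q-1}}\le C\,\Ex\Big|M^{-d}\sum_m\chi_h(m/M)e^{\ii f_h(m)}\Big| .
\]
Here $h^1,\dots,h^{q-1}$ are independent, each being the difference of two independent uniform points of $[H]^d$. The phase $f_h$ is the iterated difference of $T\Phi(\cdot/X)$ with these steps. The function $\chi_h$ is a product of translates of $\chi$, so its derivatives are bounded uniformly in $h$.

Call a coordinate $i$ useful if $|h_i^l|\ge H\theta^{-1/(8q)}$ for all $l<q$. No coordinate is useful with probability at most $(3q\theta^{-1/(8q)})^d$. This is at most $n^{-2^q}$ if $d$ is large in terms of $\delta$.

Suppose that $i$ is useful. Write the differences in $\partial_if_h$ as integrals of derivatives of order $q$. The pure derivative contributes a term of order $\rho\prod_l|h_i^l|\ge\kappa\theta^{-1/8}$, and the mixed ones contribute $O(\kappa\theta^{-1/2})$. Thus
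\[
|\partial_if_h|\ge c\kappa\theta^{-1/8},\qquad\partial_i^lf_h=O(\kappa M^{1-l})\quad(l\ge1).
\]
Apply Poisson summation in $m_i$ and integrate by parts repeatedly. At frequency zero, each integration gains a factor $O(\theta^{1/4}/(\kappa M))=O(\theta^{-3/4})$. At frequency $j\ne0$, it gains $O(1/(|j|M))$, because $\partial_if_h=o(1)$. The sum is therefore smaller than any power of $n$. We conclude that $\Sigma=O(n^{-2})$.
\end{proof}

\subsection{Averaging over leaves}\label{sec:average}

In Lemmas \ref{lem:regular}--\ref{lem:offdiag} we assume $|\cR|\ge2$, so that $|\cR|=O(\theta r)$. Put $\Lambda=\theta^8(1+a^2/E)$. Since $rp=1/a$,
\begin{equation}\label{eq:gain}
\Lambda p|\cR|=O\big(\theta^9(1/a+a/E)\big)=O(\theta^{-11}).
\end{equation}
Let $z=t+\ii\eta$ with $|t-E|\le1$ and $p\le\eta\le1$. Let $S\subset\cR$ have bounded size, and let $x\in\cR\setminus S$. We use the notation \eqref{eq:gu}, and write $\cR'=\cR\setminus(S\cup\{x\})$ and $\|f\|_*=\sum_{x'\in\cR'}|f(x')|$. The quantity
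\[
\cN^S(z)=\eta\sum_{x'\in\cR}|\im G^S_{x'x'}(z)|
\]
is a smoothed count of the eigenvalues within $\eta$ of $t$. It is defined for all $\eta>0$, is nondecreasing in $\eta$, and is at most $|\cR|$. By \eqref{eq:trace}, deleting one more node changes it by at most $1$. Write $\cN=\cN^\emptyset$ and $\cN'=\cN^{S\cup\{x\}}$.

Let $\gamma_{x'}^2$, with $\gamma_{x'}\ge0$, be the diagonal entry of $|z-A^{S\cup\{x\}}|^{-1}$ at $x'$. The next two lemmas assume that
\begin{equation}\label{eq:hyp}
\sum_{x'\in\cR'}\gamma_{x'}^2\lesssim\theta^2/p\qquad\text{w.o.p.}
\end{equation}
Lemma \ref{lem:count} will then verify this assumption by induction on $\eta$.

Let $Y_x$ be the set of neighbors of $x$ in $\cY$. Call $I\subset Y_x$ \emph{regular} if
\[
|\sigma_yu(y)-1|+|\sigma_yG'_{yy'}-1_{\{y=y'\}}|\le\theta^{-1/2}\qquad\text{for all }y,y'\in I .
\]

\begin{lemma}\label{lem:regular}
Assume \eqref{eq:hyp}. Then w.o.p.\ $|Y_x|\asymp\theta^2$, and either $|g|\le1$ or at least half of the $d$-element subsets of $Y_x$ are regular.
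\end{lemma}

\begin{proof}
The first claim is Chernoff's inequality. For $y\in\cY$, let $c_y=\sum_{x'\in\cR'}|\varphi_{x'}(y)|\gamma_{x'}$. We have $|G'_{x'x''}|\le\gamma_{x'}\gamma_{x''}$ and $\|G'e_{x'}\|\le\gamma_{x'}/\sqrt\eta$. Hence \eqref{eq:block} gives
\begin{equation}\label{eq:cy}
|G'_{yy'}-G^{\cR}_{yy'}|\le c_yc_{y'},\qquad\|(G'e_y)|_{\cR'}\|\le c_y/\sqrt\eta .
\end{equation}
By \eqref{eq:l1}, \eqref{eq:hyp} and the Cauchy-Schwarz inequality,
\[
\sum_{y\in\cY}c_y\lesssim a^{-1}(|\cR|\theta^2/p)^{1/2}\lesssim\theta^{3/2}a^{-3/2}/p .
\]
Therefore $\cY_1=\{y\in\cY:c_y\le\theta^{-2}b^{-1/2}\}$ misses at most a fraction $1/\theta$ of $\cY$. This set does not depend on the edges at $x$. So, w.o.p., $Y_1=Y_x\cap\cY_1$ contains all but $O(\theta)$ elements of $Y_x$.

Let $u^0=G'(Ae_x-1_{Y_1})$, and put $\beta(y)=\sum_{x'\in\cR'}\varphi_{x'}(y)u^0(x')$. Given the graph with $x$ deleted, the set
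\[
\cY_2=\{y\in\cY_1:|\beta(y)|>1/(\theta b)\}
\]
is independent of the edges from $x$ to $\cY_1$. So, w.o.p., if $|\cY_2|\le|\cY|/\theta$, then $|Y_x\cap\cY_2|=O(\theta)$.

Suppose that $|g|>1$. Then $\|u\|\le1/\sqrt\eta$ by \eqref{eq:schur}, and so $\|u^0|_{\cR'}\|\le2/\sqrt\eta$ by \eqref{eq:cy}. Using \eqref{eq:l1} and $\eta\ge p$, we get
\[
\sum_{y\in\cY}|\beta(y)|\lesssim a^{-1}(|\cR|/\eta)^{1/2}\lesssim\theta^{1/2}a^{-3/2}/p .
\]
Thus $|\cY_2|/|\cY|\lesssim\theta^{3/2}a^{-1/2}$, and indeed $|\cY_2|\le|\cY|/\theta$.

By \eqref{eq:block},
\[
u(y)=\varphi_x(y)+\beta(y)+\sum_{y'\in Y_1}(G'_{yy'}-G^{\cR}_{yy'}).
\]
Together with \eqref{eq:entry} and \eqref{eq:cy}, this shows that $Y_1\setminus\cY_2$ is regular. It contains all but a fraction $O(1/\theta)$ of $Y_x$, which proves the lemma.
\end{proof}

The following lemma is the main estimate. It allows us to treat $|g|$ as though it were bounded by $\Lambda$.

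\begin{lemma}\label{lem:average}
Assume \eqref{eq:hyp}. Let $f\ge0$ be nondecreasing, with $f(2n)\le n^{O(1)}$. Then, for large $n$,
\begin{align}
\Ex\big[|g|\,f(\cN')\big]&\le\Lambda\,\Ex f(\cN'+1/\theta)+n^{-10},\label{eq:avg1}\\
\Ex\big[|g|\,\|u\|_*\big]&\le\Lambda\sum_{v\ne x}p_{xv}\,\Ex\|G'e_v\|_*+n^{-10}.\label{eq:avg2}
\end{align}
\end{lemma}

\begin{proof}
Let $(\Psi,\Psi')$ be either of the pairs
\[
\big(f(\cN'),\,f(\cN'+1/\theta)\big),\qquad\Big(\|u\|_*,\ \sum_vA_{xv}\|G'e_v\|_*\Big).
\]
Since $G'$ is independent of the edges at $x$, we must show that $\Ex[|g|\Psi]\le\Lambda\Ex\Psi'+n^{-10}$. All the variables are bounded by powers of $n$, so we may assume any event that holds w.o.p. The event $|g|\le1$ contributes at most $\Ex\Psi'$.

For a $d$-element set $I\subset\cY$, let $\pi_I=1/\binom{|Y_x|}d$ if $I\subset Y_x$, and $\pi_I=0$ otherwise. Then $\sum_I\pi_I\le1$. By Lemma \ref{lem:regular}, it suffices to prove for each fixed $I$ that
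\begin{equation}\label{eq:goal}
\Ex\big[\pi_I|g|\Psi;\ I\text{ regular}\big]\le\tfrac14\Lambda\,\Ex[\pi_I\Psi'],
\end{equation}
up to an error smaller than any power of $n$.

\emph{Step 1: the law of the leaves.} Let $Z=I\cup\{x\}$. Let $U$ be the set of nodes of $V_0$ that are either isolated or leaves attached to $Z$. Let $\cF$ record $U$ and all edges other than those between $U$ and $Z$. Then $\pi_I$ is $\cF$-measurable. Given $\cF$, each $v\in U$ independently stays isolated or attaches to one $j\in Z$, with odds $o_{vj}=p_{vj}/(1-p_{vj})$ relative to staying isolated.

Let $m_j$ be the number that attach to $j$, and let $\mu_j=\sum_{v\in U}o_{vj}$. By Lemma \ref{lem:basic}(c) and Bernstein's inequality, w.o.p.
\begin{equation}\label{eq:typical}
\mu_j\asymp E^2,\qquad|m_j-\mu_j|\le E\log n\qquad(j\in Z).
\end{equation}
Let $P$ be the conditional mass function of $m$. Count the ways of attaching one more leaf, and note that $O(E^2)$ attached nodes have total odds $O(E^4/n)$. For $m=O(E^2)$, this gives
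\[
\frac{P(m+e_j)}{P(m)}=\frac{\mu_j+O(1)}{m_j+1}.
\]
Partition $\mathbb Z^Z$ into cubes of side $M=\lfloor E/\theta\rfloor$. Call a cube good if it contains a point $m^\circ$ at which \eqref{eq:typical} holds and $I$ is regular. On a good cube the ratio above is $1+O(\log(n)/E)$, so $P$ is constant there up to a factor $1+o(1)$.

\emph{Step 2: stability on a good cube.} Given $\cF$, the variables $g$, $\Psi$ and $\Psi'$ are functions of $m$. Let $G'$ and $u$ without an argument denote the values at $m^\circ$. Eliminating the $m_y$ leaves of $y$ adds $m_y/z$ to the diagonal of the adjacency matrix at $y$. Put
\[
\xi=\diag\big((m_y-m_y^\circ)/z\big)_{y\in I},\qquad\Theta=\xi(1-G'_{II}\xi)^{-1},
\]
so that $\|\Theta\|=O(1/\theta)$. Outside $U$, the resolvent identity gives
\begin{equation}\label{eq:update}
G'(m)=G'+G'_{\cdot I}\Theta G'_{I\cdot},\qquad u(m)=u+G'_{\cdot I}\Theta u_I .
\end{equation}
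The entries of $G'_{II}$ and $u_I$ are $O(1/b)$. Hence
\[
|\cN'(m)-\cN'(m^\circ)|\le\eta\|\Theta\|\sum_{y\in I}\|G'e_y\|^2=\|\Theta\|\sum_{y\in I}|\im G'_{yy}|=o(1/\theta).
\]
Also, $\|u(m)\|_*+\sum_{y\in I}\|G'(m)e_y\|_*$ is constant on the cube up to a factor $1+o(1)$. For the second pair, this quantity lies between $\Psi(m)$ and $2\Psi'(m)$. So, for both pairs, $\Psi(m)\le3\Psi'(m')$ for all $m,m'$ in the cube. To prove \eqref{eq:goal}, it now suffices to show that the uniform average of $|g|$ over a good cube is $o(\Lambda)$.

\emph{Step 3: the average of $|g|$.} Let $X=bE$. By \eqref{eq:schur} and \eqref{eq:update},
\[
\re\frac1{g(m)}=\text{const}-m_x\re\frac1z-\frac1b\,\Phi\Big(\frac{m_I-m_I^\circ}X\Big),\qquad\Phi=\re\big(b\,u_I^T\Theta u_I\big).
\]
Regard $b\,u_I^T\Theta u_I$ as a function of $\zeta=(m_I-m_I^\circ)/X$. Since $I$ is regular at $m^\circ$, it is analytic on the polydisc $|\zeta_y|\le1/2$, where it equals
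\[
\sum_{y\in I}\frac{\beta_y^2\zeta_y}{1-\beta_y\zeta_y}+O(\theta^{-1/2}),\qquad\beta_y=b/\sigma_y\in[\tfrac12,1].
\]
By Cauchy's estimates, $\Phi$ satisfies the hypotheses of Lemma \ref{lem:weyl}. So do $M$ and $X$, because $E/a\ge\theta^{20}$.

Choose $\chi\ge0$ equal to $1$ on $[-1,1]^d$. The uniform law on the cube is bounded by a constant times the law $Q$ under which $m_x$ is uniform on its $M$ values and $m_I$ is independent, with mass proportional to $\chi((m_I-m_I^\circ)/M)$. Let $\phi(s)$ be the characteristic function under $Q$ of the above expression for $\re(1/g)$. It is a product of two factors.

The modulus of the factor from $m_x$ is periodic, with a period of order $E$, and its integral over one period is $O((E/M)\log M)$. By Lemma \ref{lem:weyl}, the factor from $m_I$ is $O(1/n)$ for $2\theta^2b^2\le|s|\le n$. Esseen's inequality \cite{esseen} therefore gives, for $1/n\le h\le1$,
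\[
Q\big(|\re(1/g)|\le h\big)\le Ch\int_{-1/h}^{1/h}|\phi(s)|\,ds\lesssim h\,\theta\,(1+\theta^2b^2/E).
\]
Since $|g|\le1/\eta\le n$ on the cube, summing over dyadic $h$ bounds the average of $|g|$ by $\lesssim\theta^7(1+a^2/E)$. This is $o(\Lambda)$.
\end{proof}

\begin{lemma}\label{lem:count}
The bound \eqref{eq:hyp} holds whenever $|t-E|\le1$ and $p\le\eta\le1$.
\end{lemma}

\begin{proof}
We prove by induction on $l$ that, for every $\eta\ge\max(p,\theta^{-l})$,
\begin{equation}\label{eq:count}
\cN(t+\ii\eta)\le\theta\eta/p\qquad\text{w.o.p.}
\end{equation}
The bound \eqref{eq:hyp} is obtained along the way, and only a bounded number of steps is needed. For $l=0$, we use $\cN\le|\cR|\le1/p$.

Assume \eqref{eq:count} for $l$, and let $\max(p,\theta^{-l-1})\le\eta\le1$. By monotonicity, for each $\eta'\ge\eta$ we have $\cN'(t+\ii\eta')\le\theta^2\eta'/p+O(1)$ w.o.p. The spectral theorem gives
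\[
\sum_{x'\in\cR'}\gamma_{x'}^2\le|\cR|+C\sum_{j\ge0:\,2^j\eta\le1}\frac{\cN'(t+\ii2^j\eta)}{2^j\eta}\lesssim\theta^2/p .
\]
So \eqref{eq:hyp} holds at this $\eta$, and \eqref{eq:avg1} is available. For each fixed $j\ge0$, it yields
\[
\Ex\,\cN^{j+1}\le\eta\sum_{x\in\cR}\Ex\big[|G_{xx}|(\cN^{\{x\}}+1)^j\big]\le\eta|\cR|\Lambda\,\Ex(\cN+3)^j+1 .
\]
By \eqref{eq:gain} and $\eta\ge p$, it follows that $\Ex\,\cN^j=O((\eta/p)^j)$ for every $j$. Markov's inequality gives \eqref{eq:count} for $l+1$.
\end{proof}

\subsection{Eigenvalue spacings}\label{sec:spacing}

Call an index $j$ with $|\lambda_j-E|\le1/2$ \emph{crowded} if $|\lambda_i-\lambda_j|\le\theta p$ for some $i\ne j$, and \emph{separated} otherwise.

\begin{lemma}\label{lem:spacing}
The expected number of crowded indices is $O(r\theta^{-9})$.
\end{lemma}

\begin{proof}
Take $\eta=\theta p$, and work on the event of Lemma \ref{lem:structure}. Suppose that $j$ is crowded and $|t-\lambda_j|\le\eta$. By interlacing, for every $x\in\cR$ the matrix $A^{\{x\}}$ has an eigenvalue within $2\eta$ of $t$. Then \eqref{eq:mass} gives $\cN^{\{x\}}(t+\ii\eta)\ge1/15$. It also shows that $A$ has at most $6\cN(t+\ii\eta)$ eigenvalues within $\eta$ of $t$. Integrating over $t$, we find that the number of crowded indices is at most
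\[
3\sum_{x\in\cR}\int_{E-1}^{E+1}|G_{xx}|\,1_{\{\cN^{\{x\}}\ge1/15\}}\,dt .
\]
Apply \eqref{eq:avg1} and then Markov's inequality. Since $\int_{\mathbb R}\cN^{\{x\}}(t+\ii\eta)\,dt\le\pi\eta|\cR|$, the expectation is $O(\Lambda\eta|\cR|^2)$. By \eqref{eq:gain}, this is $O(r\theta^{-9})$.
\end{proof}

\subsection{Upper eigenvector alignment}\label{sec:main}

It remains to show that a separated eigenvector is rarely shared between resonant hubs.

\begin{lemma}\label{lem:offdiag}
We have
\[
\Ex\sum_{j\text{ separated}}\ \sum_{x\ne x'\in\cR}|\psi_j(x)\psi_j(x')|=O(r\theta^{-9}).
\]
\end{lemma}

\begin{proof}
Take $\eta=p$. Let $\rho_l$ be the maximum, over $S\subset\cR$ with $|S|=l$ and $x\in\cR\setminus S$, of
\[
\Ex\int_{E-1}^{E+1}\sum_{x'\in\cR'}|G^S_{xx'}(t+\ii p)|\,dt ,
\]
with $\rho_l=0$ if there is no such pair. By \eqref{eq:schur}, the integrand equals $|g|\,\|u\|_*$. By \eqref{eq:block} and \eqref{eq:l1}, w.o.p.
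\[
\sum_{v\ne x}p_{xv}\|G'e_v\|_*\le\frac{w_x}L\sum_{x'\in\cR'}\|G'e_{x'}\|_*\sum_vw_v|\varphi_{x'}(v)|\lesssim p\sum_{x'\in\cR'}\|G'e_{x'}\|_* .
\]
The spectral theorem gives $\int_{E-1}^{E+1}|G'_{x'x'}|\,dt=O(\log n)$. Hence \eqref{eq:avg2} and \eqref{eq:gain} imply, for each fixed $l$ and large $n$, that
\[
\rho_l\le\theta^{-10}(1+\rho_{l+1}).
\]
Since $\rho_l\le2n^2$ always, a bounded number of iterations gives $\rho_0=O(\theta^{-10})$.

To pass to eigenvectors, fix an integer $q\ge10/\delta$ and use the identity
\[
\sum_{l=0}^q(-1)^l\binom ql\frac1{\zeta+lp}=\frac{q!\,p^q}{\zeta(\zeta+p)\cdots(\zeta+qp)} .
\]
Let $j$ be separated and $|t-\lambda_j|\le p$, and put $\zeta=t+\ii p-\lambda_i$. The right side has modulus of order $1/p$ when $i=j$, and is $O(\theta^{-q}/p)$ when $i\ne j$. Multiply by $\psi_i(x)\psi_i(x')$ and sum over $i$, using $\sum_i|\psi_i(x)\psi_i(x')|\le1$. After taking absolute values and integrating over $t$, we obtain
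\[
|\psi_j(x)\psi_j(x')|\le C\int_{|t-\lambda_j|\le(q+1)p}|G_{xx'}(t+\ii p)|\,dt+Cn^{-10}.
\]
For separated $j$, these intervals are disjoint subsets of $[E-1,E+1]$. The expectation in the lemma is therefore $O(|\cR|\rho_0+n^{-7})=O(r\theta^{-9})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:align}]
Call an index $j$ in the window of $E$ exceptional if
\[
\sum_{x\ne x'\in\cR}|\psi_j(x)\psi_j(x')|>1/\theta .
\]
There are none if $|\cR|\le1$. Otherwise, their expected number is $O(r\theta^{-8})$ by Lemmas \ref{lem:spacing} and \ref{lem:offdiag}. By \eqref{eq:sumr} and Markov's inequality, with probability tending to one the windows \eqref{eq:E} contain at most $k(n)/\theta$ exceptional indices in all.

Let $j$ be any other index in one of these windows, and let $x=x(j)$ maximize $|\psi_j|$ on $\cR$. Writing $\mu=\sum_{v\in\cR}\psi_j(v)^2$, we have
\[
\mu\big(\mu-\psi_j(x)^2\big)\le\sum_{v\ne v'\in\cR}\psi_j(v)^2\psi_j(v')^2\le1/\theta .
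\]
So \eqref{eq:mass} gives $|\psi_j(x)^2-\frac12|\lesssim1/\theta$. The eigenvalue equation at $x$ yields
\[
s_x^T\psi_j=\frac{\psi_j(x)}{\sqrt2}\Big(1+\frac{\lambda_j}{\sqrt{D_x}}\Big).
\]
As $x\in\cR$, both $\lambda_j/\sqrt{w_x}$ and $\lambda_j/\sqrt{D_x}$ equal $1+O(\theta/E)$. Hence $\min_\pm\|\psi_j\pm s_x\|^2\lesssim1/\theta$. Two orthogonal unit vectors cannot both be this close to $\pm s_x$, so the nodes $x(j)$ are distinct. The theorem follows with $c=\min(\delta,\varepsilon)/3$.
\end{proof}

\subsection{Delocalization and participation ratios}\label{sec:deloc}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
Now $a=E^{2\alpha-3}$ is small. It suffices to treat $\delta$ so small that $\theta=n^\delta$ satisfies $\theta^2\le1/a$ throughout \eqref{eq:E}.

Call $j$ \emph{ordinary} if $(w^T\psi_j)^2/L\le1$. At most $\|w\|^2/L=O(n^{1-\alpha/2})=o(k(n))$ indices are not ordinary. For an ordinary $j$ in the window of $E$, Lemma \ref{lem:basic}(b) with $s=E/(2\log^2n)$ gives
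\begin{equation}\label{eq:weighted}
\sum_vw_v\psi_j(v)^2\gtrsim E^2 .
\end{equation}
By \eqref{eq:sumr}, the windows with fewer than $r/\theta$ ordinary indices contain $o(k(n))$ ordinary indices in all. We discard them, and consider an index $j$ in any other window. Put $z=E+\ii$ and $h=\sqrt{a\theta}\le\theta^{-1/2}$. By \eqref{eq:weighted},
\begin{equation}\label{eq:dense}
\sum_vw_v|\im G_{vv}(z)|\gtrsim rE^2/\theta .
\end{equation}

If $w_x\le hE^2$, then the eigenvalue equation and the Cauchy-Schwarz inequality give $\psi_j(x)^2\le D_x/\lambda_j^2\lesssim h$.

Suppose that $w_x>hE^2$, and use the notation \eqref{eq:gu} with $S=\emptyset$. Since $p_{xv}\le1/2$, it follows from \eqref{eq:trace} and \eqref{eq:dense} that
\[
\Ex\big[\|u\|^2\mid A^{\{x\}}\big]\ge\frac12\sum_{v\ne x}p_{xv}|\im G'_{vv}|\ge\frac{w_x}{2L}\sum_vw_v|\im G_{vv}|-1\gtrsim\frac{hrp}\theta=\frac1h .
\]
Given $A^{\{x\}}$, the norm $\|u\|$ is a convex $1$-Lipschitz function of the independent edge indicators at $x$. By Talagrand's inequality \cite{blm}, it deviates from its conditional median by more than $s$ with probability at most $4e^{-s^2/4}$. So, w.o.p., it is within $O(\log n)$ of its conditional root mean square, simultaneously for all $x$ and $E$. Thus $\|u\|^2\gtrsim1/h$, and \eqref{eq:schur} gives
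\[
\psi_j(x)^2\le2|\im g|\le\frac2{1+\|u\|^2}\lesssim h .
\]
In both cases $\psi_j(x)^2\lesssim\theta^{1/2}E^{\alpha-3/2}$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ipr}]
Each inner sum lies in $[0,1]$, so $o(k(n))$ indices may be ignored. If $\tau<5/2$, we use $\sum_v\psi_j(v)^4\le\|\psi_j\|_\infty^2$, together with Lemma \ref{lem:eig} and Theorem \ref{thm:deloc} for a small $\delta$. If $\tau>5/2$, Theorem \ref{thm:align} allows us to replace $\psi_j$ by $s_{x(j)}$ with an error $o(1)$. Finally, $\sum_vs_x(v)^4=1/4+1/(4D_x)$, and $D_{x(j)}\to\infty$ uniformly in $j$.
\end{proof}

\end{document}
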